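\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Av}{\operatorname{Av}}

\title[Loss of uniqueness by common noise]{Additive common noise can destroy uniqueness of the invariant measure for McKean--Vlasov equations with convex interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the granular media equation driven by an additive common noise, with a confinement potential that is convex at large distances and a convex interaction potential. In several special regimes the common noise is known to restore uniqueness of the invariant measure, and the general case was left open. We answer it in the negative. In every dimension $d\ge5$ and for all positive intensities of the two noises, we construct smooth potentials, with uniformly convex interaction, for which the equation has exactly one invariant measure without common noise and at least two with it. In particular, conditional propagation of chaos is not uniform in time, even in law. The construction uses the common noise to power a Brownian ratchet, which amplifies a weak interaction beyond what is possible at thermal equilibrium.
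\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 60H15, 60H10, 37A50, 82C31.

\noindent\textbf{Keywords}: McKean--Vlasov equation, common noise, invariant measure, noise-induced phase transition, conditional propagation of chaos.

\tableofcontents

\section{Introduction}

This paper concerns the nonlinear stochastic Fokker--Planck equation
\begin{equation}\label{eq:main}
\dd_t m_t=\nabla\cdot\Big(\frac{\sigma^2+\sigma_0^2}{2}\nabla m_t+m_t(\nabla V+\nabla W*m_t)\Big)\dd t-\sigma_0\nabla m_t\cdot\dd B^0_t
\end{equation}
on $\R^d$, where $B^0$ is a $d$-dimensional Brownian motion. For $\sigma_0=0$ it is the granular media equation. If $V$ has two wells and $\sigma$ is small, that equation has several stationary solutions, even for quadratic $W$ \cite{Daw,HT}.

Maillet \cite{Mai} asked whether the common noise removes this multiplicity. He proved that \eqref{eq:main} has a unique invariant measure when $V$ is uniformly convex and $W$ is convex. For non-convex $V$ he proved it when $\sigma=0$ and $W$ is a sufficiently strong quadratic potential, and he left the general non-convex case open. We show that uniqueness fails in general, and that the common noise itself can be the cause.

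\medskip
\noindent\textbf{Probabilistic setting \& Motivation.} Let $B$ be a Brownian motion independent of $B^0$. The solution of \eqref{eq:main} is the conditional law $m_t$ of $\Xi_t$ given $B^0$, where
\begin{equation}\label{eq:MKV}
\dd\Xi_t=-\nabla V(\Xi_t)\dd t-\nabla W*m_t(\Xi_t)\dd t+\sigma\dd B_t+\sigma_0\dd B^0_t .
\end{equation}
For Lipschitz forces this defines a Feller process on the Wasserstein space $\cP_2(\R^d)$. On bounded time intervals it is the limit of the empirical measure $m^N_t$ of $N$ interacting particles that share the noise $B^0$ \cite[Chap.~2]{CD}. For $\sigma>0$ each finite system is ergodic. Uniqueness of the invariant measure of \eqref{eq:main} is therefore necessary for exchanging the limits $N\to\infty$ and $t\to\infty$.

Convexity of $W$ is what makes the question non-trivial. If $V$ is quadratic, the common noise only translates $m_t$, so any multiplicity produced by a non-convex $W$ survives. If $W$ is convex, multiplicity can only come from the non-convexity of $V$, and the common noise moves the population across the whole landscape of $V$.

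\medskip
\noindent\textbf{Literature.} The work closest to \cite{Mai} is that of Delarue, Maillet and Tanr\'e \cite{DMT}. They obtain uniqueness and exponential convergence when $\sigma$ is small and the attraction to the conditional mean is strong, and they ask about uniform in time propagation of chaos. Weak interactions are treated by Bao and Wang \cite{BW} in dimension one; see also \cite{ZS}. Uniqueness has also been restored by infinite-dimensional additive noise \cite{ABKO} and by strong mixing transport noise \cite{GGM}. In all these results the noise preserves or restores uniqueness.

Noise-induced transitions are known in other settings. Van den Broeck, Parrondo and Toral \cite{VPT} found one for independent multiplicative noises. Coti Zelati and Hairer \cite{CZH} proved one for the Lorenz system with degenerate additive noise, by showing that an invariant subspace becomes unstable. We follow that general strategy. We also borrow the principle of Brownian ratchets \cite{Rei}, the computation of a linear response as a covariance \cite{LR}, and the positivity properties of Volterra equations with completely monotone kernels \cite{CN}.

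\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec:result} states the result and defines the potentials. Section~\ref{sec:amp} estimates the response of the ratchet. Section~\ref{sec:proof} proves the theorem. Three auxiliary lemmas are proved in Appendix~\ref{app}.

\medskip
\noindent\textbf{Definition and Notation.} As in \cite{Mai}, an invariant measure is an element of $\cP_2(\cP_2(\R^d))$ preserved by the process $(m_t)$. We write $\dd_p$ for Wasserstein distances and $\E_1$ for the expectation with $B^0$ frozen. The propagator of a diffusion $X$ is $Q_{u,t}\chi(\cdot)=\E_1[\chi(X_t)\mid X_u=\cdot\,]$. We use two standard facts about diffusions with noise $\sqrt2\,\dd B$.

\begin{itemize}
\item[(G)] (Girsanov.) Suppose two drifts differ by at most $\iota(t)$, and let $I^2=\int\iota(t)^2\dd t$. Then the density of one path law with respect to the other is within $C_pIe^{C_pI^2}$ of $1$ in $L^p$. The derivative at $h=0$ of an expectation with respect to an extra bounded drift $hF$ is obtained by inserting the factor $2^{-1/2}\int F\cdot\dd B$.
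\item[(H)] (Harris.) Suppose the drift is $-HX$ plus a bounded time-dependent field, with $H$ positive definite. Then, for $|\chi|\le1+|X|$,
\[
|Q_{u,t}\chi(X)-Q_{u,t}\chi(X')|\le Ce^{-c(t-u)}(1+|X|+|X'|),
\]
where $C,c>0$ depend only on $H$ and on the bound of the field. This follows by iterating the one-step contraction of \cite{HM}, whose constants are the same for all time steps.
\end{itemize}

\medskip
\noindent\textbf{Our contribution.} We construct an invariant set of product measures and show that the common noise makes it unstable. There are two difficulties. First, convexity of $W$ forces the destabilising interaction to be weak, so its effect has to be amplified. Second, the perturbations live in infinite dimension, and a rare fluctuation of $B^0$ could send a perturbation into a stable direction. We exclude this by a positivity property that holds for every path of $B^0$.

\section{Loss of uniqueness with a convex interaction}\label{sec:result}

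\subsection{The result} The following class combines the hypothesis of \cite{Mai} on non-convex confinements with its hypothesis on convex interactions.

\begin{assumption}\label{A}
The potentials are of class $C^2$ with Lipschitz gradients, and $W$ is even and convex. Moreover $(\nabla V(\xi)-\nabla V(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^2$ for some $c>0$ whenever $|\xi-\xi'|$ is large enough.
\end{assumption}

\begin{theorem}\label{th}
Let $d\ge5$ and $\sigma,\sigma_0,\vartheta>0$. There exist smooth potentials satisfying Assumption~\ref{A}, with $W$ uniformly convex and $-\vartheta\,\mathrm{Id}\le\nabla^2V\le2\,\mathrm{Id}$, such that:
\begin{itemize}
\item[(i)] without common noise, \eqref{eq:main} has exactly one stationary solution $m_*\in\cP_2(\R^d)$, and $\delta_{m_*}$ is its only invariant measure;
\item[(ii)] with common noise of intensity $\sigma_0$, \eqref{eq:main} has at least two invariant measures.
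\end{itemize}
\end{theorem}

The same example answers the question of \cite{DMT} negatively for this class of potentials.

\begin{corollary}\label{cor}
For these potentials there are $c>0$ and two initial laws with the following property. For every $N$ and for at least one of the two laws, the particle system with independent initial positions satisfies
\[
\limsup_{t\to\infty}\dd_1\big(\mathrm{Law}(m^N_t),\mathrm{Law}(m_t)\big)\ge c .
\]
\end{corollary}

The potentials depend on $\sigma$ and $\sigma_0$, and $V$ is exactly quadratic in two directions. We make no claim about generic potentials or about $d\le4$.

\subsection{Discussion and Heuristics} This subsection is not used in the proofs. A particle has three coordinates $(x,s,z)$, which we call the \emph{amplifier}, and two slow coordinates $y$, its \emph{label}. The two parts interact through a small multiple of $\cos(ky_1)\cos(ky_2)$, where $k$ is a zero of the Fourier transform of the equilibrium law of one label coordinate. As long as the labels are at equilibrium and independent of the amplifier, this interaction vanishes identically.

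Now perturb the labels at frequency $k$ by an amount $\delta$, and let $\eta$ be the size of the couplings. A label-dependent force of order $\eta\delta$ acts on $x$. The potential $V$ contains a term periodic in $s$, which under the common noise behaves as a ratchet and turns this force into a steady drift of $s$. The cloud has a large width $S$ in the direction $s$, so the drift accumulates over a time $S^2$ and moves a particle by a fraction $\eta S\delta$ of that width. This displacement is passed to $z$ and then back to the labels, each time with a factor $\eta$.

The gain of the loop is thus of order $\eta^3S$. Convexity of $W$ requires $\eta$ to be small but does not restrict $S$. Without common noise there is no steady drift, and the factor $S$ disappears.

\subsection{The potentials} A dilation of space, which leaves Hessians unchanged, reduces us to $\sigma^2=2$. We may take $d=5$, since further coordinates can be given the potential $|\cdot|^2/2$ in both $V$ and $W$, and then decouple. The next two lemmas, proved in the appendix, provide the ingredients.

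\begin{lemma}\label{lem:label}
There exist $\lambda,k>0$, a smooth even function $w$ on $\R$ with $\inf w''>0$ and bounded derivatives of order at least two, and an even probability density $\gamma_1(v)\propto\exp(-\lambda v^2/2-w*\gamma_1(v))$, with the following properties. Put
\[
\gamma=\gamma_1\otimes\gamma_1=e^{-\phi},\qquad b_+(y)=\cos(ky_1)\cos(ky_2),\qquad b(y)=b_-(y)=\sin(ky_1)\sin(ky_2).
\]
Let $A=-\Delta+\nabla\phi\cdot\nabla$ act on the space $\cH\subset L^2(\gamma)$ of functions that are odd in each variable. Then $\int b_+\dd\gamma=0$, the lowest eigenvalue of $A$ is simple, and $b$ has a non-zero projection on each of the two lowest eigenspaces.
\end{lemma}

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$.

Next take $U,g\in C_c^\infty(\R;\R)$ with $g$ even, $a\in C_c^\infty(\R;\mathbb C)$, and $\beta_1$ with $\|\beta_1U\|_{C^2}\le1/30$. Consider the scalar equation
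\begin{equation}\label{eq:scalar}
\dd x_t=-\big(x_t+\beta_1U'(x_t)+\tfrac12(x_t-\bar x_t)\big)\dd t+\sqrt2\,\dd B_t+\sigma_0\dd B^0_t,\qquad \bar x_t=\E_1x_t .
\end{equation}
It is contracting, so with two-sided Brownian motions it has a unique stationary solution. Let $x^h$ be the stationary solution of the same equation with the extra drift $h\,\E_1g'(\cdot-x_t)$, the process $\bar x$ being left unchanged. Let $J^h_{u,t}$ be the derivative of its flow from time $u$ to time $t$. Finally let $\omega$ be $\sigma_0$ times another component of the common noise, and set
\begin{equation}\label{eq:j}
j_t=-\frac12\,\partial_h\big|_{h=0}\operatorname{Im}\int_{-\infty}^te^{-(t-u)+i(\omega_t-\omega_u)}\,\E_1\Big[\overline{a(x^h_u)}\,a(x^h_t)+\overline{a'(x^h_u)}\,J^h_{u,t}\,a'(x^h_t)\Big]\dd u .
\end{equation}
This process is bounded, stationary and ergodic. It will describe the response of the ratchet current.

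\begin{lemma}\label{lem:ratchet}
For every $\sigma_0>0$ one can choose $U,g,a,\beta_1$ so that $\E j_0\ne0$.
\end{lemma}

Write a point of $\R^5$ as $(X,\eps^{-1/2}y)$ with $X=(x,s,z)$ and $y\in\R^2$, and put $\ell(v)=L\tanh(v/L)$. We define
\begin{align*}
P(X)&=\beta_1U(x)+\beta_2\operatorname{Re}\big(a(x)e^{is}\big)+\beta_3\sin z,\\
V&=\tfrac12\big(x^2+S^{-2}s^2+z^2\big)+P(X)+\tfrac\lambda2|y|^2,\\
W&=\tfrac14\big(x^2+S^{-2}s^2+z^2\big)+w(y_1)+w(y_2)+\eta\,\ell(z)\ell(s/S)+\eta\big(g(x)+\cos z\big)b_+(y).
\end{align*}
The parameters are chosen in the following order, where $T$ is a time horizon used only in the proof:
\[
|\beta_3|\text{ small},\quad L\text{ large},\quad\beta_2>0\text{ small},\quad R\text{ large},\quad\eta\text{ small and }S=R\eta^{-3},\quad T\text{ large},\quad\eps\text{ small}.
\]
In particular $\|P\|_\infty\le1/10$. The function $W$ is even. In the variables $(x,s/S,z,y)$ its Hessian is a uniformly positive matrix plus $O(\eta)$, so $W$ is uniformly convex. The function $V$ is a positive definite quadratic form plus a function with bounded derivatives, and $-C\beta_2\le\nabla^2V\le2$. Thus the potentials have the properties listed in the theorem.

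\subsection{The centred dynamics} We consider solutions started from $X=0$ with label law $(1+f_0)\gamma$, where $f_0\in\cH$ and $\|f_0\|_\infty\le\eta^2$. Let $\bar X_t=(\bar x_t,\bar s_t,\bar z_t)$ be the conditional mean of the amplifier. From now on $X_t$ and $y_t$ denote the \emph{centred} variables, with conditional laws $\mu_t$ and $n_t$. The mean of the label is an autonomous Ornstein--Uhlenbeck process and plays no role.

By uniqueness, the conditional law of $(X_t,y_t)$ stays invariant under $y\mapsto-y$. When $b_+(y-y')$ is expanded, only the terms $b_\pm(y)b_\pm(y')$ therefore contribute. Put $\alpha=\frac32S^{-2}$ and $H=\operatorname{diag}(\frac32,\alpha,\frac32)$. Then \eqref{eq:MKV} becomes
\begin{equation}\label{eq:sys}
\begin{aligned}
\dd\bar X_t&=-\big(\tfrac23H\bar X_t+\E_1\nabla P(\bar X_t+X_t)\big)\dd t+\sigma_0\dd B^0_t,\\
\dd X_t&=\Big(v_t(X_t)-\eta\sum_\pm b_\pm(y_t)\nabla G^\pm_t(X_t)\Big)\dd t+\sqrt2\,\dd B^X_t,\\
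\dd y_t&=-\eps\Big(\nabla\phi(y_t)+q_t(y_t)+\eta\sum_\pm G^\pm_t(X_t)\nabla b_\pm(y_t)\Big)\dd t+\sqrt{2\eps}\,\dd B^y_t .
\end{aligned}
\end{equation}
The coefficients are
\begin{align*}
v_t(X)&=-HX-\nabla P(\bar X_t+X)+\E_1\nabla P(\bar X_t+X_t)-\eta\nabla K_t(X),\\
K_t(X)&=\E_1\big[\ell(z-z_t)\,\ell((s-s_t)/S)\big],\\
G^\pm_t(X)&=\E_1[g(x-x_t)b_\pm(y_t)]+\E_1[\cos(z-z_t)b_\pm(y_t)]=:G^\pm_{1,t}(x)+G^\pm_{3,t}(z),
\end{align*}
and $q_t(y)=\big(w'*(n^i_t-\gamma_1)(y_i)\big)_{i=1,2}$, where the marginals $n^i_t$ of $n_t$ are even.

After centring, the formula for $G^\pm$ makes sense for any $m\in\cP_2(\R^5)$. Our order parameter is
\[
\cG(m)=\|G^+\|_{C^1}+\|G^-\|_{C^1}.
\]
It is bounded and Lipschitz for $\dd_1$.

We fix a free ultrafilter on the integers and write $\Av[Z]=\lim_n\frac1n\int_0^n\E Z_t\,\dd t$ along it. The process $Z$ may depend on $n$.

\section{The response of the amplifier}\label{sec:amp}

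In this section $C$ and $O(\cdot)$ depend only on $\sigma_0,U,g,a$. The symbol $o(1)$ refers to $\eta\to0$ with the earlier parameters fixed. All estimates are uniform in $\eps$.

\subsection{Bounds valid for every path of the common noise} Call a drift \emph{admissible} if it has the form $v_t(X)+(p_t(x),0,\tilde p_t(z))$, where $p_t$ and $\tilde p_t$ are smooth with $C^1$ norms at most $1/8$. For a function $\varphi$ of $X$, put
\[
\varphi^+(x,s,z)=\varphi(x,s+2\pi,z),\qquad D\varphi=(\varphi^+-\varphi)/2\pi .
\]
Given $c_1,c_2,c_3\ge0$, consider all functions $\varphi=Q_{t-\tau,t}\chi$, where $Q$ is the propagator of an admissible drift and $|\partial_x\chi|\le c_1$, $|\partial_s\chi|\le c_2$, $|\partial_z\chi|\le c_3$. Let $M_1(\tau),\dots,M_5(\tau)$ be the suprema over these functions of the uniform norms of
\[
\partial_x\varphi,\qquad\partial_s\varphi,\qquad\partial_z\varphi,\qquad D\varphi,\qquad\partial_s\varphi^+-D\varphi .
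\]

\begin{lemma}\label{lem:grad}
Let $\Lambda=c_1+S^2c_2+\eta Sc_3$. If $\beta_2$ and then $\eta$ are small enough,
\[
\int_0^\infty(M_1+M_2)\le C\Lambda,\qquad\int_0^\infty M_3\le Cc_3+C\frac\eta S\Lambda,\qquad\int_0^\infty M_5\le C\beta_2^{1/4}\Lambda .
\]
If $c_1=c_3=0$, then also $M_1+M_2+M_3\le Cc_2$.
\end{lemma}

\begin{proof}
We have $|\partial_z^2K|\le C$, $|\partial_s\partial_zK|\le1/S$ and $|\partial^2_sK|\le C/S^2$. The terms coming from $P$ are $2\pi$-periodic in $s$, so they commute with $D$. Apply $\partial_x$, $\partial_z$ and $D$ to the backward equation. The maximum principle gives
\begin{align*}
M_1(\tau)&\le c_1e^{-\tau}+C\beta_2\int_0^\tau e^{-(\tau-r)}M_2(r)\,\dd r,\\
M_3(\tau)&\le c_3e^{-\tau}+C\frac\eta S\int_0^\tau e^{-(\tau-r)}M_2(r)\,\dd r,\\
M_4(\tau)&\le c_2e^{-\alpha\tau}+\alpha\int_0^\tau e^{-\alpha(\tau-r)}\big(M_5+C\eta M_2+C\eta SM_3\big)(r)\,\dd r .
\end{align*}
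Clearly $M_2\le M_4+M_5$.

The function $\partial_s\varphi^+-D\varphi$ is bounded by the oscillation of $\partial_s\varphi$ over one period. To estimate it, put $\tau_0=\beta_2^{-1/2}$ and take two starting points that differ by $h\in[0,2\pi]$ in the coordinate $s$. Shift the first path by $h(1-r/\tau_0)$ at time $r$. The shifted path has the drift of the second diffusion up to an error $C(\tau_0^{-1}+\beta_2+1/S)$. By (G), the two laws at time $\tau_0$ are within $C\beta_2^{1/4}$ in total variation. Duhamel's formula for $\partial_s\varphi$ over a time $\tau\wedge\tau_0$ now gives
\[
M_5(\tau)\le2c_2\mathbf 1_{\tau\le\tau_0}+C\beta_2^{1/4}M_2(\tau-\tau_0)\mathbf 1_{\tau>\tau_0}+C\int_{(\tau-\tau_0)_+}^\tau\Big(\beta_2(M_1+M_2)+\frac\eta SM_3\Big).
\]

Integrate these inequalities over a bounded interval and insert them in $M_2\le M_4+M_5$. This yields
\[
\int M_2\le C\Lambda+C(\beta_2^{1/4}+\eta)\int M_2 ,
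\]
and the three integral bounds follow. Taking suprema instead of integrals gives the last assertion.
\end{proof}

\subsection{The mean response} Let $Q^\circ$ be the propagator of the drift $v_t$, and let $X^\circ$ be the corresponding diffusion started at $0$. Set
\[
F_t(x)=\E_1g'(x-x_t),\qquad\chi_t(z)=\E_1\cos(z-z_t),\qquad
\Gamma^\circ_t=\eta^2\int_0^t\E_1\big[F_u(x^\circ_u)\,\partial_xQ^\circ_{u,t}\chi_t(X^\circ_u)\big]\dd u .
\]
Lemma~\ref{lem:grad} gives $|\Gamma^\circ_t|\le C\eta^3S=CR$. We show that this order is attained on average.

\begin{proposition}\label{prop:gain}
One can fix $\beta_3$, $L$, an arbitrarily small $\beta_2$, and $c_*>0$ with the following property. For every $R$ and all small enough $\eta$, if $\Av[\cG(m_t)]=0$, then $\Av[\Gamma^\circ_t]\ge c_*R$.
\end{proposition}

\begin{proof}
\textit{Step 1:} \textbf{A Poisson equation}. Duhamel's formula, Lemma~\ref{lem:grad} and the hypothesis imply
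\begin{equation}\label{eq:close}
\Av\big[\dd_1(\mu_t,\mathrm{Law}(X^\circ_t\mid B^0))\big]=0 .
\end{equation}
The conditional variance of $s^\circ_t$ is $2\int_0^t\E_1|\nabla Q^\circ_{u,t}s|^2(X^\circ_u)\,\dd u$, which is at most $CS^2$ by the same lemma.

Define
\[
\Phi_u=\int_u^nQ^\circ_{u,t}\chi_t\,\dd t,\qquad\widetilde\Phi=\frac{\Phi}{\eta S},\qquad\Psi=D\widetilde\Phi,\qquad\zeta=\partial_z\Phi .
\]
Lemma~\ref{lem:grad} gives $|\nabla\widetilde\Phi|+|\Psi|+|\zeta|\le C$ and $|\partial_s\widetilde\Phi^+-\Psi|\le C\beta_2^{1/4}$. Inside $\Av$, functions are evaluated along $X^\circ$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\Av[\Gamma^\circ]=R\Av[F\,\partial_x\widetilde\Phi].
\end{equation}
Let $\mathcal L$ be the sum of $\partial_u$ and the generator of $X^\circ$, so that $\mathcal L\Phi=-\chi$. Below, It\^o's formula is always applied with $B^0$ frozen, so the dependence of $\Phi$ on the future of $B^0$ is harmless.

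\medskip
\textit{Step 2:} \textbf{The averages of $\zeta$ and $\Psi$}. Differentiating in $z$ gives
\begin{equation}\label{eq:zeta}
\mathcal L\zeta=\big(\tfrac32-\beta_3\sin(\bar z+z)\big)\zeta-\chi'+O(\eta).
\end{equation}
The drift of $z$ depends on $s$ only through a term $O(\eta L)$. The Feynman--Kac formula and synchronous coupling therefore give $\zeta^+=\zeta+o(1)$.

Similarly, up to $O(|\beta_3|)+o(1)$, the processes $z^\circ$ and $z$ follow $\dd Z=-\frac32Z\dd t+\sqrt2\,\dd B$, and $\bar z$ is an independent Ornstein--Uhlenbeck process of stationary variance $\sigma_0^2/2$. With the same error, and up to terms that decay away from the times $0$ and $n$, the function $\zeta$ equals
\[
-e^{-1/3}\int_0^\infty e^{-3t/2}\,\E[\sin Z_t\mid Z_0=z]\,\dd t .
\]
We have $\int\chi'_t\,\dd\mu_t=0$ by antisymmetry, so $\Av[\chi']=0$ by \eqref{eq:close}. Also $\Av[\mathcal L\zeta]=0$, because $\zeta$ is bounded. Hence \eqref{eq:zeta} gives
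\[
\Av[\zeta]=\tfrac23\beta_3\Av[\sin(\bar z+z)\zeta]=-c_0\beta_3+O(\beta_3^2)+o(1).
\]
Here $c_0=\frac23e^{-1/3-\sigma_0^2/4}\int_0^\infty e^{-3t/2}\E[\sin Z_0\sin Z_t]\dd t$ with $Z$ stationary, so $c_0>0$.

Applying $D$ to $\mathcal L\Phi=-\chi$ gives
\begin{equation}\label{eq:Psi}
\mathcal L\Psi=\alpha\Big(\Psi+\tfrac23(SD\partial_zK)\,\zeta^++O(\beta_2^{1/4})\Big).
\end{equation}
Since $0\le1-\ell'(v)\le|v|/L$, the variance bound and \eqref{eq:close} show that $\Av|SD\partial_zK-1|\le C/L$. From $\Av[\mathcal L\Psi]=0$ we obtain
\begin{equation}\label{eq:avPsi}
\Av[\Psi]=\tfrac23c_0\beta_3+O\big(\beta_3^2+L^{-1}+\beta_2^{1/4}\big)+o(1).
\end{equation}
It\^o's formula for $\Psi^2$ and \eqref{eq:Psi} also give $\Av[|\nabla\Psi|^2]\le C\alpha$.

\medskip
\textit{Step 3:} \textbf{Reduction to the displacement of $s$}. Fix $\tau\ge1$, and put
\[
N_u=2^{-1/2}\int_u^{u+\tau}F_t(x^\circ_t)\,\dd B^x_t,\qquad
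\mathcal J_u=\tau^{-1}\E_1\big[(s^\circ_{u+\tau}-s^\circ_u)N_u\mid X^\circ_u\big].
\]
In this step and the next, $o(1)$ is understood in mean square, averaged over $u$, with $\tau$ fixed.

By the end of Step 2 and \eqref{eq:Psi}, we have $\Psi_{u+\tau}(X^\circ_{u+\tau})=\Psi_u(X^\circ_u)+o(1)$. This remains true when $s^\circ_{u+\tau}$ is shifted by a fixed multiple of $2\pi$. Indeed, given $B^0$ and $X^\circ_u$, the shifted endpoint has a density with respect to the unshifted one that is bounded in $L^2$, by (G).

The processes $s^\circ$ and $\bar s$ are Ornstein--Uhlenbeck processes of variance $O(S^2)$, plus terms bounded by $C\beta_2S^2$. In particular the moments of $s^\circ_{u+\tau}-s^\circ_u$ stay bounded as $\eta\to0$. We may therefore sum $\Psi=D\widetilde\Phi$ over the periods crossed, and use $|\nabla\widetilde\Phi|\le C$ for the rest:
\begin{multline*}
\widetilde\Phi_{u+\tau}(X^\circ_{u+\tau})-\widetilde\Phi_{u+\tau}(X^\circ_u)=\Psi_u(X^\circ_u)(s^\circ_{u+\tau}-s^\circ_u)\\
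+O\big(1+|x^\circ_{u+\tau}-x^\circ_u|+|z^\circ_{u+\tau}-z^\circ_u|\big)+o(1).
\end{multline*}
Multiply by $N_u/\tau$ and average. On the left use It\^o's formula and $|\mathcal L\widetilde\Phi|\le1/(\eta S)=o(1)$. On the right use $\E N_u^2\le C\tau$ and the uniform moment bounds on $x^\circ$ and $z^\circ$. We get
\begin{equation}\label{eq:reduce}
\Av[F\,\partial_x\widetilde\Phi]=\Av[\Psi\mathcal J]+O(\tau^{-1/2})+o(1).
\end{equation}

\medskip
\textit{Step 4:} \textbf{The ratchet current}. In this step $(x,s)$ denotes the uncentred pair $(\bar x+x^\circ,\bar s+s^\circ)$. The drift of $x$ is that of \eqref{eq:scalar}, with the actual $\bar x$, plus a term proportional to $\beta_2$. The drift of $s$ is
\[
\beta_2\operatorname{Im}(a(x)e^{is})-S^{-2}\bar s-\alpha s^\circ-\eta\partial_sK .
\]
On $[u,u+\tau]$, the last three terms add up to $p+o(1)$, where $p$ is known at time $u$ and $|p|\le C\beta_2$. Replacing them by $p$ changes $\mathcal J_u$ by $o(1)$. By (G),
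\[
\mathcal J_u=\frac{\beta_2}\tau\int_u^{u+\tau}\partial_h\big|_{h=0}\operatorname{Im}\E^h_1\big[a(x_t)e^{is_t}\mid X^\circ_u\big]\dd t+o(1),
\]
where the superscript indicates the extra drift $hF_t(x-\bar x_t)$ on $x$.

Expand this expectation by Duhamel's formula in $h$ and in the explicit factor $\beta_2$, keeping $\bar x,F,p$ fixed. The unperturbed propagator is the product of a uniformly contracting diffusion in $x$ and a Brownian motion in $s$ modulo $2\pi$. Over a time $r$, it bounds gradients by $Cr^{-1/2}e^{-r/2}$ times the uniform norm. The series therefore converges uniformly in time when $h$ and $\beta_2$ are small.

The term of order $0$ in $\beta_2$ contains the factor $e^{is}$ and decays exponentially in $t-u$. At order $1$, the perturbation $-\beta_2\nabla\operatorname{Re}(ae^{is})\cdot\nabla$ acts on functions of the form $\varphi(x)e^{is}$. It produces a multiple of $e^{2is}$, whose contribution also decays exponentially, and the term
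\[
-\tfrac{\beta_2}2\big(\overline a\,\varphi+\overline{a'}\,\varphi'\big).
\]
This last term gives $\beta_2$ times the expression \eqref{eq:j}, with three differences:
\begin{itemize}
\item the dynamics start at time $u$, which causes an exponentially decaying error;
\item the phase has the extra velocity $p=O(\beta_2)$;
\item $\bar x$ and $F$ come from the actual solution. By synchronous coupling they are within $O(\beta_2)+o(1)$ of those of \eqref{eq:scalar}, up to a transient.
\end{itemize}
The expression is Lipschitz in these data because the $x$-dynamics is contracting. By the ergodic theorem,
\[
\limsup_{\tau\to\infty}\limsup_{\eta\to0}\Av\big|\mathcal J-\beta_2^2\,\E j_0\big|\le C\beta_2^3 .
\]

Together with \eqref{eq:fubini}, \eqref{eq:avPsi} and \eqref{eq:reduce}, this shows
\[
\Av[\Gamma^\circ]=R\beta_2^2\Big(\tfrac23c_0\beta_3\,\E j_0+O\big(\beta_3^2+L^{-1}+\beta_2^{1/4}\big)+o(1)\Big).
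\]
Choose $\beta_3$ small with the sign of $\E j_0$, then $L$ large, and then $\beta_2$ small.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{sec:proof}

The last ingredient concerns a rank-one feedback whose coefficient may change sign arbitrarily. Put $\kappa=\langle b,Ab\rangle$ and $\mathsf e=Ab/\kappa$. Let $\|\cdot\|_{-1}$ be the norm dual to $\|\nabla\cdot\|$ on $\cH$.

\begin{lemma}\label{lem:cone}
There are $\nu,\Gamma_c>0$, depending only on $A$ and $b$, such that for every $\Gamma_{\max}$ there is $\theta_0>0$ with the following property. Let $f\in C(\R_+;\cH)$ be a weak solution of
\[
f'=-Af+\Gamma_t\,\delta_t\,Ab+r_t,\qquad\delta_t=\langle b,f_t\rangle .
\]
Assume that $\delta_0>0$, $\|f_0-\delta_0\mathsf e\|\le\theta_0\delta_0$, $|\Gamma_t|\le\Gamma_{\max}$, and
\[
\|r_t\|_{-1}\le\theta_0\sup_{u\le t}e^{-\nu(t-u)}\|f_u\| .
\]
Then $\delta_t\ge\delta_0\exp\big(\kappa\int_0^t(\Gamma_u-\Gamma_c)\dd u\big)$ for all $t$.
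\end{lemma}

Fix $\beta_3,L,\beta_2,c_*$ as in Proposition~\ref{prop:gain}, and choose $R$ with $\|b\|^2c_*R\ge\Gamma_c+1$. From now on $C$ and $O(\cdot)$ may depend on these parameters. They do not depend on $\eta,T,\eps$ or on the path of $B^0$. Further dependences are shown by subscripts.

\medskip
\noindent\textit{Proof Outline.}
\begin{itemize}
\item \textit{Step 1} proves uniqueness without common noise.
\item \textit{Step 2} constructs an invariant measure carried by $\{\cG=0\}$ and gives a priori bounds.
\item \textit{Step 3} controls the odd part of the conditional law by that of its label marginal.
\item \textit{Step 4} shows that this marginal satisfies the equation of Lemma~\ref{lem:cone}.
\item \textit{Step 5} produces an invariant measure that is not carried by $\{\cG=0\}$.
\end{itemize}

\begin{proof}
\textit{Step 1:} \textbf{The equation without common noise}. Let $\sigma_0=0$. The free energy is finite at positive times, and it decreases strictly unless
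\begin{equation}\label{eq:gibbs}
m\propto\exp(-V-W*m);
\end{equation}
see \cite[Sec.~11.2]{AGS}. A stationary non-increasing process is constant. So every invariant measure is carried by solutions of \eqref{eq:gibbs}. A minimiser of the free energy is such a solution, and we show that there is no other.

Use the uncentred variables $\widetilde X=(x,s/S,z)$ and $y$. Let $\mathsf m$ be the mean of $\widetilde X$ and $n$ the law of $y$. Then \eqref{eq:gibbs} reads $m\propto e^{-\Upsilon}\,\pi\otimes\rho$, where
\[
\pi\propto e^{-\frac34|\widetilde X|^2+\frac12\widetilde X\cdot\mathsf m-P},\qquad
\rho\propto e^{-\frac\lambda2|y|^2-\sum_iw*n^i(y_i)},
\]
and $\Upsilon$ is the convolution of $m$ with the two terms of $W$ that carry the factor $\eta$. Consider two solutions. Let $d_0$ be their total variation distance, $d_1$ the distance between their means $\mathsf m$, and $d_2$ the $\dd_2$-distance between their marginals $n$. The two measures $\pi$ are within $Cd_1$ in total variation, and the two measures $\rho$ are within $Cd_2$. Hence $d_0\le C(d_1+d_2+\eta d_0)$.

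The $\widetilde X$-marginal is $\pi$ perturbed by a potential of size $O(\eta)$. The perturbations for the two solutions differ by at most $C\eta(d_0+d_2)$. Interpolate linearly between the two total potentials. By the Holley--Stroock perturbation lemma, the covariance matrix stays below $\frac23e^{2\|P\|_\infty+C\eta}\le1$. Hence $d_1\le\frac12d_1+C\eta(d_0+d_2)$.

The marginal $n$ is stationary for a granular media equation with convex interaction. Its confinement is $\lambda|y|^2/2$ plus a potential with Hessian $O(\eta)$. The gradients of these potentials for the two solutions differ by at most $C\eta(d_0+d_1)$. Synchronous coupling gives $d_2\le C\eta(d_0+d_1)$.

For small $\eta$, the three inequalities force $d_0=0$. This proves (i).

\medskip
\textit{Step 2:} \textbf{A first invariant measure and a priori bounds}. Return to $\sigma_0>0$. The solutions considered have fourth moments bounded in time. So their time-averaged laws converge along our ultrafilter to an invariant measure, under which the mean of $\cG$ is $\Av[\cG(m_t)]$.

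Let $f_0=0$. Since $\int b_\pm\dd\gamma=0$, we obtain a solution of \eqref{eq:sys} by taking $y$ stationary with law $\gamma$, independent of $X$, and $G^\pm=q=0$. This gives an invariant measure carried by $\{\cG=0\}$. It remains to find $f_0$ for which $\Av[\cG(m_t)]>0$.

For any allowed $f_0$, couple $y$ synchronously with this stationary process. Convexity of $w$ gives $\dd_2(n_t,\gamma)\le C\eta$, so $\|q_t\|_\infty\le C\eta$. Thus $n_t$ solves a Fokker--Planck equation whose drift is $-\eps(\nabla\phi+O(\eta))$. The energy estimates for $n_t/\gamma-1$ and $(n_t/\gamma)^2$, with the Poincar\'e inequality for $\gamma$, give
\begin{equation}\label{eq:apriori}
\|n_t/\gamma-1\|\le C\eta,\qquad\|n_t/\gamma\|_{L^4(\gamma)}\le C .
\end{equation}
In particular $\|\varphi\|_{L^{3/2}(n_t)}\le C\|\varphi\|$. We use this with H\"older's inequality whenever $\varphi(y_t)$ is multiplied by a stochastic integral, a Girsanov density or $|X_t|$. All moments of $X_t$ under $\E_1$ are bounded, uniformly in time, by constants depending on $S$.

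Fix the path of $B^0$. Let $\varpi_t$ be the odd part, under $y_1\mapsto-y_1$, of the law of $(X_t,y_t)$. Its label marginal is $f_t\gamma$, where $f_t\in\cH$ because of the symmetry $y\mapsto-y$. Put $\delta_t=\langle b,f_t\rangle=\E_1b(y_t)$.

Fix $t$, and let $t_0=(t-T)_+$. For $\theta\in[0,1]$, let $\E^\theta$ refer to the last two equations of \eqref{eq:sys} on $[t_0,t]$, with two changes. The coefficient $G^-$ is replaced by $\theta G^-$, and the odd part of the law at time $t_0$ is replaced by $\theta\varpi_{t_0}$. All coefficients are those of the actual solution. Thus $\theta=1$ gives the true law, and $\theta=0$ gives a law symmetric under $y_1\mapsto-y_1$.

Let $\widehat\E^\theta$ be obtained by further replacing the drift of $y$ by $-\eps\nabla\phi$. By (G), the density between the two laws is $1+O_T(\sqrt\eps)$ in every $L^p$. Under $\widehat\E^\theta$ the label is autonomous and leaves $\gamma$ invariant. Given the path of the label, $X$ has an admissible drift, whose propagator we call $Q^\theta$.

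We write $\varrho$ for any quantity of the form $C_Se^{-c_ST}+C_{S,T}\sqrt\eps$. Note that $C_S\sqrt T\varrho$ is again of this form. We take $T$ large and then $\eps$ small, so that each of the finitely many such quantities below is at most $\eta^2$.

Let $\chi$ depend on $x$ alone or on $z$ alone, with $\|\chi\|_{C^1}\le1$. Then
\begin{equation}\label{eq:decor}
Q^\theta_{t_0,t}\chi(0)=\mu_t(\chi)+O(\eta),\qquad
\E_1[\chi(X_t)\varphi(y_t)]=\mu_t(\chi)\,\gamma(\varphi)+O(\eta)\|\varphi\| .
\end{equation}
To see this, note first that $Q^\theta_{t_0,t}\chi(0)=Q^\circ_{t_0,t}\chi(0)+O(\eta)$. For $\chi(x)$ this follows from Duhamel's formula and Lemma~\ref{lem:grad}. For $\chi(z)$ it follows by synchronous coupling. Next, by (G) and (H),
\[
\E_1[\chi(X_t)\varphi(y_t)]=\widehat\E^1\big[\varphi(y_t)Q^1_{t_0,t}\chi(0)\big]+O(\varrho)\|\varphi\| .
\]
Taking $\varphi=1$ proves the first part of \eqref{eq:decor}, and \eqref{eq:apriori} then gives the second. In particular,
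\begin{equation}\label{eq:Gplus}
\|G^+_t\|_{C^1}\le C\eta .
\end{equation}

\medskip
\textit{Step 3:} \textbf{The odd part of the conditional law}. Define
\[
\mathcal N_t=\sup\big\{\varpi_t(\Theta):|\Theta(X,y)|\le(1+|X|)\varphi(y),\ \|\varphi\|\le1\big\},\qquad\Delta_{i,t}=\|G^-_{i,t}\|_{C^1}\quad(i=1,3).
\]
These are finite by \eqref{eq:apriori}. For a function $Z\ge0$ of time, put $Z^*_t=\sup_{u\le t}e^{-(t-u)/T}Z_u$.

If $\Theta$ is odd in $y_1$, then $\varpi_t(\Theta)=\int_0^1\partial_\theta\E^\theta[\Theta(X_t,y_t)]\dd\theta$. By (G), the derivative equals
\begin{multline}\label{eq:dtheta}
\int\varpi_{t_0}(\dd X,\dd y)\,\E^\theta_{X,y}[\Theta(X_t,y_t)]\\
-\frac\eta{\sqrt2}\,\E^\theta\Big[\Theta(X_t,y_t)\int_{t_0}^t\big(b\,\nabla G^-_u\cdot\dd B^X_u+\sqrt\eps\,G^-_u\nabla b\cdot\dd B^y_u\big)\Big],
\end{multline}
where the subscripts give the starting point at time $t_0$.

Let $\Theta$ be as in the definition of $\mathcal N$. In the first term of \eqref{eq:dtheta}, replace $\E^\theta$ by $\widehat\E^\theta$. Then, given the path of the label, replace the starting point $X$ by $0$; this is unnecessary if $t_0=0$. By Cauchy--Schwarz and (H), the two changes alter the integrand by at most $\varrho(1+|X|)(\widehat\E_y\varphi(y_t)^2)^{1/2}$. The last factor has norm at most $1$, so the total error is at most $\varrho\mathcal N_{t_0}$. What remains involves $\varpi_{t_0}$ only through $f_{t_0}$, and is bounded by $C_S\|f_{t_0}\|$.

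Estimating the second term by H\"older's inequality, we find
\[
\mathcal N^*\le\varrho\mathcal N^*+C_S\sqrt T\,\big(\|f\|^*+\Delta_1^*+\Delta_3^*\big).
\]
We absorb the first term on the right. All errors $\varrho\mathcal N^*$ are then bounded by $\eta^2(\|f\|^*+\Delta_1^*+\Delta_3^*)$.

Now take $\Theta=\chi(X)\varphi(y)$, with $\chi$ as in \eqref{eq:decor} and $\varphi\in\cH$. In the second term of \eqref{eq:dtheta}, drop the integral in $B^y$, pass to $\widehat\E^\theta$, and apply It\^o's formula given the path of the label. We obtain
\begin{equation}\label{eq:rep}
\begin{aligned}
\varpi_t(\chi\varphi)={}&\int_0^1\Big\langle f_{t_0},\ y\mapsto\widehat\E_y\big[\varphi(y_t)\,Q^\theta_{t_0,t}\chi(0)\big]\Big\rangle\dd\theta\\
&-\eta\int_0^1\!\!\int_{t_0}^t\widehat\E^\theta\big[\varphi(y_t)b(y_u)\,\nabla G^-_u(X_u)\cdot\nabla Q^\theta_{u,t}\chi(X_u)\big]\dd u\,\dd\theta\\
&+O(\eta^2)\big(\|f\|^*_t+\Delta_{1,t}^*+\Delta_{3,t}^*\big)\|\varphi\| .
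\end{aligned}
\end{equation}
The first line is at most $\|f_{t_0}\|\|\varphi\|$. Lemma~\ref{lem:grad} bounds the second. Since $\eta^2S=R/\eta$, the result is
\begin{align*}
|\varpi_t(\chi(x)\varphi)|&\le C\big(\|f\|^*_t+\eta\Delta^*_{1,t}+\eta^2\Delta^*_{3,t}\big)\|\varphi\|,\\
|\varpi_t(\chi(z)\varphi)|&\le C\big(\|f\|^*_t+\eta^{-1}\Delta^*_{1,t}+\eta\Delta^*_{3,t}\big)\|\varphi\| .
\end{align*}
With $\varphi=b$, the suprema of the left sides control $\Delta_{1,t}$ and $\Delta_{3,t}$. For small $\eta$ we conclude that
\begin{equation}\label{eq:odd}
\begin{aligned}
\Delta_1^*&\le C\|f\|^*,&\qquad|\varpi_t(\chi(x)\varphi)|&\le C\|f\|^*_t\|\varphi\|,\\
\Delta_3^*&\le C\eta^{-1}\|f\|^*,&|\varpi_t(\chi(z)\varphi)|&\le C\eta^{-1}\|f\|^*_t\|\varphi\| .
\end{aligned}
\end{equation}

\medskip
\textit{Step 4:} \textbf{A closed equation for the labels}. For smooth $\varphi\in\cH$, the system \eqref{eq:sys} gives
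\begin{multline*}
\eps^{-1}\frac{\dd}{\dd t}\langle f_t,\varphi\rangle=-\langle f_t,A\varphi\rangle-\langle f_t,q_t\cdot\nabla\varphi\rangle-\eta\,\varpi_t(G^+_t\,\nabla b_+\cdot\nabla\varphi)\\
-\eta\,\E_1\big[G^-_t(X_t)\,(\nabla b\cdot\nabla\varphi)(y_t)\big].
\end{multline*}
The second and third terms on the right are $O(\eta)\|f\|^*_t\|\nabla\varphi\|$, by \eqref{eq:Gplus} and \eqref{eq:odd}. By \eqref{eq:decor} and \eqref{eq:odd}, the last term equals $-\eta\,\mu_t(G^-_{3,t})\langle Ab,\varphi\rangle$ up to the same error. Note that $\mu_t(G^-_{3,t})=\varpi_t(\chi_tb)$, with $\chi_t$ as in Section~\ref{sec:amp}.

Taking $\varphi=b$ shows that $|\delta'_t|\le C\eps\|f\|^*_t$. So $\delta$ is constant on $[(t-2T)_+,t]$ up to an error $\varrho\|f\|^*_t$.

Apply \eqref{eq:rep} at a time $u\in[t_0,t]$, with $\chi=g'(x-\cdot)$ and $\varphi=b$. Its last two lines are $O(\eta)\|f\|^*_t$. In the first line use \eqref{eq:decor}, and the fact that the label moves by $O_T(\sqrt\eps)$ during a time $T$. This gives
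\[
\partial_xG^-_{1,u}=\delta_tF_u+O(\eta)\|f\|^*_t .
\]
Insert this into \eqref{eq:rep} with $\chi=\chi_t$ and $\varphi=b$. All other contributions are $O(\|f\|^*_t)$, by \eqref{eq:odd} and Lemma~\ref{lem:grad}. Therefore
\[
-\eta\,\varpi_t(\chi_tb)=\Gamma_t\delta_t+O(\eta)\|f\|^*_t,
\]
where
\[
\Gamma_t=\eta^2\int_0^1\!\!\int_{t_0}^t\widehat\E^\theta\big[b(y_t)b(y_u)F_u(x_u)\,\partial_xQ^\theta_{u,t}\chi_t(X_u)\big]\dd u\,\dd\theta .
\]
By Lemma~\ref{lem:grad}, $|\Gamma_t|\le\Gamma_{\max}$ for a constant $\Gamma_{\max}$ independent of $\eta$. We have proved, for every path of $B^0$, that
\[
\eps^{-1}f'=-Af+\Gamma_t\delta_tAb+r_t,\qquad\|r_t\|_{-1}\le C\eta\|f\|^*_t .
\]

Take $\eta$ so small that $C\eta\le\theta_0$, and $\eps$ so small that $\nu\eps T\le1$. Let $f_0$ be a small positive multiple of a bounded element of $\cH$ close to $\mathsf e$. Then Lemma~\ref{lem:cone} applies in the time variable $\eps t$. Since $\delta_t\le1$, it yields
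\begin{equation}\label{eq:upper}
\Av[\Gamma]\le\Gamma_c .
\end{equation}

\medskip
\textit{Step 5:} \textbf{A second invariant measure}. Suppose that $\Av[\cG(m_t)]=0$ for this $f_0$. We compare $\Gamma_t$ with $\Gamma^\circ_t$ for $t\ge T$, in three stages.

First, the integral in $u$ that defines $\Gamma_t$ equals
\[
2^{-1/2}\,\widehat\E^\theta\Big[b(y_t)\chi_t(z_t)\int_{t_0}^tb(y_u)F_u(x_u)\,\dd B^x_u\Big].
\]
By (G), removing $G^\pm$ from the drift of $X$ changes it by at most $C_T(\int_{t_0}^t\cG(m_u)^2\dd u)^{1/2}$. This error has zero average, and the propagator is now $Q^\circ$.

Second, replacing $b(y_t)b(y_u)$ by $b(y_{t_0})^2$ costs $O_T(\sqrt\eps)$.

Third, by (H) we may replace $X_{t_0}$ by a copy of $X^\circ_{t_0}$ independent of $y_{t_0}$, and then extend the integral in $u$ to $[0,t]$. This costs at most
\[
C_S\int_0^\infty M_1(\tau)\,e^{-c_S(T-\tau)_+}\dd\tau ,
\]
with $(c_1,c_2,c_3)=(0,0,1)$. It tends to $0$ as $T\to\infty$, because $M_1$ is integrable.

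By \eqref{eq:apriori}, the expectation of $b(y_{t_0})^2$ is $\|b\|^2+O(\eta)$. For $T$ large and $\eps$ small, Proposition~\ref{prop:gain} now gives
\[
\Av[\Gamma]\ge\|b\|^2\Av[\Gamma^\circ]-C\eta\ge\Gamma_c+1-C\eta .
\]
For small $\eta$ this contradicts \eqref{eq:upper}. Hence $\Av[\cG(m_t)]>0$, and the invariant measure generated by this solution differs from that of Step 2. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take the two initial laws used above. For the first, $\E\cG(m_t)=0$ for all $t$. For the second, $\limsup_t\E\cG(m_t)>0$. For fixed $N$, the particle system is a non-degenerate diffusion that is dissipative at infinity, so $\E\cG(m^N_t)$ has a limit that does not depend on the initial law. The claim follows because $\cG$ is Lipschitz.
\end{proof}

\appendix
\section{}\label{app}

\subsection{Proof of Lemma \ref{lem:label}} Let $w_0\ge0$ be smooth, even and convex, zero exactly on $[-1,1]$, with second derivative constant near infinity. Take $\lambda=1/n$ and $w=v^2/(2n)+nw_0$. The free energy
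\[
\int\rho\log\rho+\frac\lambda2\int v^2\rho+\frac12\iint w(v-v')\rho(v)\rho(v')
\]
is strictly displacement convex. Its unique minimiser $\rho_n$ is even and satisfies the equation required of $\gamma_1$. In particular it is log-concave. We show that $\gamma_1=\rho_n$ works for large $n$.

Compare $\rho_n$ with the uniform law on $I=(-\frac12,\frac12)$. This gives $\int\rho_n\log\rho_n+\frac n2\iint w_0\,\rho_n\rho_n\le C/n$. We also have
\[
\int\rho\log\rho\ge-C-\tfrac12\log\operatorname{Var}\rho,\qquad\operatorname{Var}\rho\le C\Big(1+\iint w_0\,\rho\rho\Big).
\]
So the variances are bounded and $\iint w_0\,\rho_n\rho_n\to0$. Every weak limit is even, has support of diameter at most $1$, and has non-positive entropy. It is therefore uniform on $I$. By log-concavity, $\rho_n\to1$ locally uniformly on $I$.

The Fourier transforms of $\rho_n$ converge to $\sin(k/2)/(k/2)$, which changes sign at $2\pi$. They thus have zeros $k_n\to2\pi$, and the choice $k=k_n$ gives $\int b_+\dd\gamma=0$.

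The ratio $\tau_n(v)=\rho_n([v,\infty))/\rho_n(v)$ is non-increasing. Integration by parts gives
\[
\int_r^\infty(\psi-\psi(r))^2\rho_n\le4\tau_n(r)^2\int_r^\infty\psi'^2\rho_n,\qquad\text{and}\quad\tau_n(r)\to\tfrac12-r\ \text{ for }0<r<\tfrac12 .
\]
Hence odd functions of bounded energy converge locally uniformly on $I$, along a subsequence, with no loss of $L^2(\rho_n)$ norm. By the min--max principle, the first two odd eigenfunctions of the one-dimensional operator converge, up to sign, to $\sqrt2\sin\pi v$ and $\sqrt2\sin3\pi v$. Since
\[
\int_I\sin\pi v\,\sin2\pi v\,\dd v=\frac4{3\pi},\qquad\int_I\sin3\pi v\,\sin2\pi v\,\dd v=\frac4{5\pi},
\]
neither eigenfunction is orthogonal to $\sin(k_nv)$ for large $n$. If $l_1<l_2$ are their eigenvalues, the two lowest eigenvalues of $A$ on $\cH$ are $2l_1$, which is simple, and $l_1+l_2$. The lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:ratchet}} Put $\varsigma=1+\sigma_0^2/2$. Since $\omega$ is independent of $x^h$,
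\[
\E j_0=-\frac12\,\partial_h\big|_{h=0}\int_0^\infty e^{-\varsigma\tau}\operatorname{Im}\E\Big[\overline{a(x^h_0)}\,a(x^h_\tau)+\overline{a'(x^h_0)}\,J^h_{0,\tau}\,a'(x^h_\tau)\Big]\dd\tau .
\]
By contraction this is a smooth function of $\beta_1$ near $0$. It suffices to make its derivative at $0$ non-zero. Differentiating the equations expresses that derivative through time integrals, with exponentially decaying weights, of Gaussian expectations of products of derivatives of $U,g,a,\overline a$. This expression makes sense for polynomials. It is continuous under smooth truncation, by dominated convergence. So it is enough to evaluate it for
\[
U=x^3/3,\qquad g=x^2/2,\qquad a=x+ix^2 .
\]
All identities below are to first order in $\beta_1$.

Write $x^h=\bar x+Y$ and $r=\frac32-h$. Then
\begin{align*}
\dd\bar x&=-\big(\bar x+\beta_1(\bar x^2+\tfrac23)\big)\dd t+\sigma_0\dd B^0,\\
\dd Y&=-\big(rY+\beta_1(2\bar xY+Y^2-\tfrac23)\big)\dd t+\sqrt2\,\dd B .
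\end{align*}
Dropping the superscript $h$, the imaginary part above is
\[
\E[x_0x_\tau^2-x_0^2x_\tau]+2\,\E[J_{0,\tau}(x_\tau-x_0)],\qquad J_{0,\tau}=\exp\Big(-\int_0^\tau(r+2\beta_1x_u)\dd u\Big).
\]
The second expectation vanishes, by stationarity and by reversibility at $\beta_1=0$. In the first, only the perturbation $2\bar xY$ contributes, since the others leave $\bar x$ and $Y$ independent and reversible.

With this perturbation alone, $Y$ is centred Gaussian given $\bar x$. Its conditional variance is $r^{-1}+\upsilon_t$, where
\[
\upsilon_t=-\frac{4\beta_1}r\int_{-\infty}^te^{-2r(t-u)}\bar x_u\,\dd u ,
\]
and $\E_1[Y_0Y_\tau]=(r^{-1}+\upsilon_0)\exp(-r\tau-2\beta_1\int_0^\tau\bar x)$. Using the reversibility of $\bar x$ once more,
\[
\E[x_0x_\tau^2-x_0^2x_\tau]=\E[\bar x_0\upsilon_\tau-\bar x_\tau\upsilon_0]+2e^{-r\tau}\E[\upsilon_0(\bar x_\tau-\bar x_0)] .
\]
The covariance of $\bar x$ is $\frac12\sigma_0^2e^{-|\tau|}$. With $c=-2\beta_1\sigma_0^2/r$, we get
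\[
\E[\bar x_\tau\upsilon_0]=\frac{c\,e^{-\tau}}{2r+1},\qquad\E[\bar x_0\upsilon_\tau]=\frac{c\,e^{-2r\tau}}{2r+1}+c\int_0^\tau e^{-2r(\tau-u)-u}\dd u .
\]
The Laplace transform at $\varsigma$ is therefore
\[
-\frac{4\beta_1\sigma_0^2\,(r-1)}{(2r+1)(\varsigma+1)(\varsigma+r)(\varsigma+r+1)(\varsigma+2r)} .
\]
Since $\varsigma\ge1$, its logarithmic derivative in $r$ at $r=\frac32$ is at least $2-\frac12-\frac25-\frac27-\frac12>0$. The required derivative is thus non-zero for every $\sigma_0>0$.\qed

\subsection{Proof of Lemma \ref{lem:cone}} The vector $\mathsf e$ lies in the domain of $A$. The operator $\mathcal A=A-\kappa\,\mathsf e\otimes\mathsf e$ is self-adjoint, and by Cauchy--Schwarz it is non-negative with kernel $\R b$. Let $\nu>0$ be its lowest eigenvalue on $b^\perp$.

We first check that the corresponding eigenvector is not orthogonal to $\mathsf e$. Let $\lambda_1<\lambda_2<\cdots$ be the distinct eigenvalues of $A$, and let $b_i$ be the projections of $b$. An eigenvector of $\mathcal A$ orthogonal to $\mathsf e$ is an eigenvector of $A$ orthogonal to $b$, so its eigenvalue is at least $\lambda_2$. On the other hand, the equation $\sum_i\lambda_i\|b_i\|^2/(\lambda_i-l)=0$ has a root $l\in(\lambda_1,\lambda_2)$, and $(A-l)^{-1}\mathsf e$ is an eigenvector of $\mathcal A$ with eigenvalue $l$. Thus $\nu<\lambda_2$, which proves the claim. It follows that, for some $k_0>0$,
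\[
\mathcal K(t):=\kappa\langle\mathsf e,\mathcal Ae^{-t\mathcal A}\mathsf e\rangle\ge k_0e^{-\nu t}.
\]

Write $f=\delta\mathsf e+f^\perp$, so that $f^\perp\in b^\perp$. The equation becomes
\[
\delta'=\kappa(\Gamma-\|\mathsf e\|^2)\delta-\kappa\langle\mathsf e,f^\perp\rangle+\langle r,b\rangle,\qquad
(f^\perp)'=-\mathcal Af^\perp-\delta\mathcal A\mathsf e+r-\langle r,b\rangle\mathsf e .
\]
On $b^\perp$ the form of $\mathcal A$ is equivalent to $\|\nabla\cdot\|^2$. So $e^{-t\mathcal A}$ maps $\|\cdot\|_{-1}$ to $\|\cdot\|$ there, with norm at most $C(1+t^{-1/2})e^{-\nu t}$. Put $\mathcal F_t=\sup_{u\le t}e^{-\nu(t-u)}\|f_u\|$ and
\[
\mathcal E_t=C\theta_0\Big(\mathcal F_t+\int_0^t\big(1+(t-u)^{-1/2}\big)e^{-\nu(t-u)}\mathcal F_u\,\dd u\Big),\qquad I_t=\int_0^te^{-\nu(t-u)}\delta_u\,\dd u .
\]
As long as $\delta\ge0$, Duhamel's formula and the lower bound on $\mathcal K$ give
\begin{equation}\label{eq:volterra}
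\delta'\ge\kappa(\Gamma-\|\mathsf e\|^2)\delta+k_0I-\mathcal E,\qquad\|f\|\le C(\delta+I+\mathcal E).
\end{equation}

The function $\mathcal E$ is continuous, and $\mathcal E_0<\delta_0$ if $\theta_0$ is small. Consider the maximal interval starting at $0$ on which $\mathcal E\le\delta$. On it,
\[
\delta'\ge-M\delta+k_0I,\qquad I'=-\nu I+\delta,\qquad\text{where }M=\kappa(\Gamma_{\max}+\|\mathsf e\|^2)+1 .
\]
Choose $c\in(0,\nu)$ with $Mc+c^2\le k_0$. Then $(\delta-cI)'\ge-(M+c)(\delta-cI)$. Hence $\delta\ge cI$, and so $I'\ge-(\nu-c)I$.

The bound $\delta'\ge-M\delta$ gives $I_{u+1}\ge e^{-M-\nu}\delta_u$. Combining these facts, we find $C_1$, depending only on $M,k_0,\nu$, such that
\[
\delta_u\le C_1e^{(\nu-c)(t-u)}\delta_t\qquad(u\le t).
\]
By \eqref{eq:volterra} we obtain in turn $\|f_t\|\le C_2\delta_t$, $\mathcal F_t\le C_1C_2\delta_t$ and $\mathcal E_t\le C_3\theta_0\delta_t$. These constants do not depend on $\theta_0$.

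Choose $\theta_0$ with $C_3\theta_0\le\frac12$. By continuity, the maximal interval is then all of $\R_+$. Finally \eqref{eq:volterra} gives $\delta'\ge\kappa(\Gamma-\Gamma_c)\delta$ with $\Gamma_c=\|\mathsf e\|^2+1/\kappa$, which is the claim.\qed

\end{document}
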